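\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks=true, citecolor=blue}

\newcommand{\tensor}{\otimes}
\newcommand{\isom}{\cong}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\DB}{\underline{\Omega}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{ex}[equation]{Example}

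\begin{document}

\title[Schur classes and Le Potier vanishing]{Schur classes and Le Potier vanishing beyond ample bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Kawamata--Viehweg theorem for nef vector bundles, in which Schur classes take the place of the numerical dimension. Let $E$ be a nef bundle of rank $r$ on a complex projective manifold $X$, and suppose that $s_\lambda(E)$ is numerically nonzero. If $\lambda$ has distinct parts, or if $r=2$, then $H^i(X,\wedge^aE^\vee)=0$ whenever $i$ is less than the sum of the $a$ smallest parts of $\lambda$. This range is optimal. For arbitrary partitions we obtain vanishing in explicit, possibly smaller, ranges.

We also show that Le Potier's theorem for adjoint bundles holds when $E$ is nef and big in the sense of Viehweg. The proofs combine Du Bois complexes with compact supports, Schubert calculus, and a vanishing theorem for the difference of two nef line bundles.
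\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

This paper extends the Kawamata--Viehweg vanishing theorem to nef vector bundles of higher rank. The guiding principle is that, for a nef bundle $E$, the vanishing of the cohomology of $\omega_X\tensor\wedge^aE$ can be read off from the positivity of $E$ over the generic point of $X$, and that characteristic classes bound this positivity from below. The same principle gives Le Potier's theorem for nef and big bundles. After fixing notation, we state the results on vector bundles, and then the two results on line bundles from which they are derived.

All varieties are defined over $\C$. We denote by $X$ a smooth connected projective variety of dimension $n$, and by $E$ a vector bundle of rank $r$ on $X$. The Grassmann bundle $\G(E,a)$ parametrizes quotients of $E$ of rank $a$, and $\PP(E)=\G(E,1)$. For a partition $\lambda=(\lambda_1\ge\dots\ge\lambda_r\ge0)$, the \textit{Schur class} $s_\lambda(E)$ is the Schur polynomial $s_\lambda$ evaluated at the Chern roots of $E$; thus $s_{(1^k)}(E)=c_k(E)$ and $s_{(m^r)}(E)=c_r(E)^m$. For a polynomial $\eta$ of degree $k$ in Chern classes, we write $\eta\equiv0$ if $\eta$ has degree zero on every $k$-dimensional subvariety. The \textit{numerical dimension} $\nu(L)$ of a nef line bundle on an irreducible projective variety is the largest $k$ with $c_1(L)^k\not\equiv0$.

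\subsubsection*{\textnormal{\textbf{Vanishing in terms of Schur classes.}}}

Kodaira's vanishing theorem has two classical generalizations. By the theorem of Kawamata and Viehweg \cite{Kaw82,Vie82}, a nef line bundle $L$ satisfies $H^i(X,L^{-1})=0$ for $i<\nu(L)$. By the theorem of Le Potier \cite{LP75} (see also \cite[Section 7.3]{Laz04}), an ample vector bundle satisfies $H^i(X,\wedge^aE^\vee)=0$ for $i<n-r+a$. We consider the problem of finding the analogue of the first theorem in the setting of the second: which cohomology groups of a nef vector bundle are forced to vanish by its Chern classes? The known extensions of Le Potier's theorem impose conditions of a different nature, such as semiampleness \cite{Som78,EV92}, a twist by an ample line bundle \cite{Man97}, or numerical conditions on the subvarieties of $\PP(E)$ \cite{NV26}.

Our main theorem gives the optimal answer for every Schur class in rank two, and for every Schur class indexed by a partition with distinct parts in any rank.

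\begin{thm}
\label{thm: main}
Let $E$ be a nef vector bundle of rank $r$ on $X$, and let $\lambda$ be a partition with $s_\lambda(E)\not\equiv0$. Suppose that $\lambda_1>\lambda_2>\dots>\lambda_r$, or that $r=2$. Then for all $1\le a\le r$,
$$
H^i(X,\wedge^aE^\vee)=0\quad\text{for}\quad i<\lambda_{r-a+1}+\dots+\lambda_r.
$$
\end{thm}

The range cannot be enlarged for any $\lambda$ and any $a$; see Example \ref{ex: optimal}. We list some special cases.

\begin{itemize}
\item For $r=1$, this is the numerical form of the Kawamata--Viehweg theorem.
\item For $r=2$, if $c_2(E)^m\not\equiv0$, then $H^q(X,\omega_X\tensor E)=0$ for $q>n-m$.
\item The top Chern class of $\wedge^2E$ is $s_{(r-1,\dots,1,0)}(E)$. Hence, if $c_{\mathrm{top}}(\wedge^2E)\,c_r(E)^m\not\equiv0$, then $H^i(X,\wedge^aE^\vee)=0$ for $i<am+\binom a2$.
\end{itemize}

No symmetric power of $E$ is assumed to have sections. For globally generated bundles, hypotheses on Schur classes appear in Debarre's connectedness theorems for Grassmannians \cite{Deb96}.

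Theorem \ref{thm: main} follows from two bounds that hold for every nef bundle. They use the following invariants.

\begin{defn}
For a subset $I=\{i_1<\dots<i_a\}$ of $\{1,\dots,r\}$, put
$$
\lambda_I=\sum_{i\in I}\lambda_i,\qquad d(I)=\sum_{t=1}^a(r-a+t-i_t),\qquad \nu_I(E)=\max\left\{\lambda_I\;|\;s_\lambda(E)\not\equiv0\right\}.
$$
\end{defn}

The number $d(I)$ lies between $0$ and $a(r-a)$, and it is zero exactly when $I=\{r-a+1,\dots,r\}$.

\begin{thm}
\label{thm: first bound}
Let $E$ be nef, $1\le a\le r$, and $k\ge1$. Then
$$
H^i\left(X,(\wedge^aE^\vee)^{\tensor k}\right)=0\quad\text{for}\quad i<\min_{|I|=a}\left\{\nu_I(E)-k\,d(I)\right\}.
$$
\end{thm}

In particular, if $s_\lambda(E)\not\equiv0$ and consecutive parts of $\lambda$ differ by at least $k$, then the range of Theorem \ref{thm: main} is valid for $(\wedge^aE^\vee)^{\tensor k}$. The second bound is useful in the opposite situation, when $E$ numerically resembles the universal quotient bundle on a Grassmannian.

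\begin{thm}
\label{thm: second bound}
Let $E$ be nef and $1\le a\le r$. Then
$$
H^i(X,\wedge^aE^\vee)=0\quad\text{for}\quad i<\nu_{\{1,\dots,r\}}(E)-\nu_{\{1,\dots,r-a\}}(E).
$$
\end{thm}

\begin{rmk}
\label{rmk: open}
We do not know whether Theorem \ref{thm: main} holds for all partitions with repeated parts when $r\ge3$. For instance, our results do not decide whether every nef bundle of rank three with $c_3(E)\not\equiv0$ satisfies $H^1(X,\wedge^2E^\vee)=0$.
\end{rmk}

\subsubsection*{\textnormal{\textbf{Le Potier's theorem for nef and big bundles.}}}

The question of replacing ``ample'' by ``nef and big'' in Le Potier's theorem is discussed by Laytimi and Nagaraj \cite{LN17}, who obtain results in bidegree $(n,n)$. If bigness only refers to $\O_{\PP(E)}(1)$, then $\O_X\oplus H$, with $H$ an ample line bundle, is a counterexample for $n\ge2$. We use Viehweg's notion instead. Given a proper closed subset $S\subset X$, we say that $E$ is \textit{big outside $S$} if $\Sym^mE\tensor H^{-1}$ is generated by global sections over $X\smallsetminus S$ for some ample line bundle $H$ and some $m\ge1$. We say that $E$ is \textit{big} if this holds for some $S$.

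The usual proof of Le Potier's theorem does not cover such bundles, because it rests on Akizuki--Nakano vanishing, which fails for nef and big line bundles. The theorem itself nevertheless survives.

\begin{thm}
\label{thm: nef and big}
\leavevmode
\begin{enumerate}
\item Let $E_1,\dots,E_k$ be nef bundles of ranks $r_1,\dots,r_k$ on $X$, and let $1\le a_t\le r_t$. If $E_1$ is big, then
$$
H^q\left(X,\omega_X\tensor\wedge^{a_1}E_1\tensor\dots\tensor\wedge^{a_k}E_k\right)=0\quad\text{for}\quad q>\sum_{t=1}^k(r_t-a_t).
$$
\item If $E$ is nef and big outside $S$, then $H^q(X,\Omega_X^p\tensor E)=0$ whenever $p+q\ge n+r$ and $\max\{p,q\}>\dim S$.
\end{enumerate}
\end{thm}

For ample bundles, (1) is the theorem of Le Potier and Sommese in the form given by Ein and Lazarsfeld \cite{EL93}, and (2) is Le Potier's theorem in all bidegrees. As an application, we get a Lefschetz theorem for zero loci of sections of nef bundles.

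\begin{cor}
\label{cor: zero loci}
Let $E$ be nef, and let $W\subset X$ be the zero scheme of a section of $E$, of pure codimension $r$. Put $m=\lambda_r$ in the setting of Theorem \ref{thm: main}, or $m=n-r+1$ if $E$ is big. Then the restriction map
$$
H^i(X,\O_X)\to H^i(W,\O_W)
$$
is bijective for $i\le m-2$ and injective for $i=m-1$. In particular, $W$ is connected if $m\ge2$.
\end{cor}

\subsubsection*{\textnormal{\textbf{Two results on nef line bundles.}}}

Following Le Potier \cite{LP75,LP77} and Schneider \cite{Sch74}, we compute the cohomology of a vector bundle on $X$ as the Dolbeault cohomology of a line bundle $L$ on a fiber bundle $Y\to X$. When $L$ is semiample, Akizuki--Nakano vanishing holds up to the defect of semismallness of the associated morphism; see \cite{Som78,EV92,dCM02}. When $L$ is nef, Wu \cite{Wu20} gave a bound in terms of the augmented base locus, and the recent preprint \cite{NV26} gives a bound in terms of the numbers $2\dim Z-\nu(L|_Z)$ for subvarieties $Z\subset Y$. The maximum of these numbers is not a birational invariant of $X$, and after blowing up a single point it may yield no vanishing at all (Example \ref{ex: blow-up}). For this reason we need to control the image of $Z$ in $X$.

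\begin{thm}
\label{thm: dominant}
Let $\pi:Y\to X$ be a smooth morphism of projective varieties, $L$ a nef line bundle on $Y$, and $F$ a vector bundle on $X$. Assume that for some $s\ge0$,
\begin{equation}
\label{eqn: direct image condition}
R\pi_*\left(\Omega^s_{Y/X}\tensor L\right)\isom F\quad\text{and}\quad R\pi_*\left(\Omega^j_{Y/X}\tensor L\right)=0\;\;\text{for all}\;\;j>s.
\end{equation}
Suppose that $H^q(X,\Omega^p_X\tensor F)\neq0$, and that $p=n$ or $s=0$. Then there is an irreducible closed subvariety $Z\subset Y$ such that
$$
\dim\pi(Z)\ge\max\{p,q\}\quad\text{and}\quad p+q+s\le2\dim Z-\nu(L|_Z).
$$
\end{thm}

The second inequality is a bound of the kind found in \cite{NV26}, and we claim no novelty for it, nor for the case $Y=X$. What we add is the first inequality. For $p=n$, it says that $Z$ dominates $X$, and only for such $Z$ do the Schur classes of $E$ give a lower bound for $\nu(L|_Z)$ (Proposition \ref{prop: numerical dimension}).

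Theorem \ref{thm: second bound} is deduced from the following statement.

\begin{thm}
\label{thm: difference}
Let $A$ and $B$ be nef line bundles on a smooth connected projective variety $Y$. Then
$$
H^i(Y,B\tensor A^{-1})=0\quad\text{for}\quad i<\nu(A\tensor B)-\nu(B).
$$
\end{thm}

If $B$ is semiample, this follows from relative Kawamata--Viehweg vanishing for the morphism defined by $B$. In general there is no such morphism. We replace it by a K\"ahler metric, provided by a theorem of Datar and Pingali \cite{DP21}.

\subsubsection*{\textnormal{\textbf{Outline of the paper.}}}

Section \ref{sec: Du Bois} recalls what we need about Du Bois complexes, and Section \ref{sec: dominant} uses them to prove Theorem \ref{thm: dominant}. Section \ref{sec: Schur} relates Schur classes to numerical dimensions on Grassmann bundles. Section \ref{sec: difference}, which can be read independently, contains the proof of Theorem \ref{thm: difference}. The results on vector bundles and the examples are in Section \ref{sec: vector bundles}.

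\section{Du Bois complexes with compact supports}
\label{sec: Du Bois}

Let $Y$ be a projective variety, and let $j:U\to Y$ be the inclusion of a locally closed subvariety. Using Saito's mixed Hodge modules \cite{Saito90}, we define
$$
\DB^p_{c,U}:=\gr^F_{-p}\DR\left(j_!\Q^H_U\right)[p]\in D^b_{coh}(Y,\O_Y).
$$
By \cite{Saito00}, this is the $p$-th Du Bois complex of the pair $(\overline U,\overline U\smallsetminus U)$ considered by Steenbrink \cite{Ste85}. For a vector bundle $F$ on $Y$, we set
$$
H^{p,q}_c(U,F):=\mathbb H^q\left(Y,\DB^p_{c,U}\tensor F\right).
$$
This group depends on $Y$ and $F$, and not only on $U$ and $F|_U$. We use it only through the next two lemmas.

\begin{lem}
\label{lem: basic}
\leavevmode
\begin{enumerate}
\item For every open subset $U'\subset U$, there is an exact sequence
$$
H^{p,q}_c(U',F)\to H^{p,q}_c(U,F)\to H^{p,q}_c(U\smallsetminus U',F).
$$
\item Let $\mu:Y'\to Y$ be a morphism from a smooth projective variety, and let $D\subset Y'$ be a reduced simple normal crossing (snc) divisor, possibly empty. If $\mu$ maps $Y'\smallsetminus D$ isomorphically onto $U$, then
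$$
H^{p,q}_c(U,F)\isom H^q\left(Y',\Omega^p_{Y'}(\log D)(-D)\tensor\mu^*F\right).
$$
\end{enumerate}
\end{lem}

\begin{proof}
For (1), apply $j_!$ and $\gr^F_{-p}\DR$ to the distinguished triangle \cite[4.4.1]{Saito90} attached to $\Q^H_U$ and the open subset $U'$. For (2), let $j':Y'\smallsetminus D\to Y'$ be the inclusion. Since $\mu$ is proper, $j_!\Q^H_U\isom\mu_*j'_!\Q^H_{Y'\smallsetminus D}$. The graded de Rham functor commutes with proper direct images; this is due to Saito, and is stated for possibly singular varieties in \cite[Proposition 3.1]{Park23}. Finally,
$$
\gr^F_{-p}\DR\left(j'_!\Q^H_{Y'\smallsetminus D}\right)[p]\isom\Omega^p_{Y'}(\log D)(-D)
$$
by \cite[3.11]{Saito90}. The projection formula gives the claim.
\end{proof}

\begin{lem}
\label{lem: dimension}
If $\max\{p,q\}>\dim U$, then $H^{p,q}_c(U,F)=0$.
\end{lem}

\begin{proof}
By Lemma \ref{lem: basic}(1) and noetherian induction, we may take $U$ smooth and irreducible. A log resolution of $(\overline U,\overline U\smallsetminus U)$ that is an isomorphism over $U$ then puts us in the situation of Lemma \ref{lem: basic}(2), with $\dim Y'=\dim U$.
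\end{proof}

We also need the fractional form of Steenbrink's vanishing theorem. The relative version below is \cite[Corollary 2.1.2]{AMPW18}, applied with $A=L-\Delta$ and $G=D$ in the notation of that paper.

\begin{thm}[\cite{AMPW18}]
\label{thm: AMPW}
Let $f:Y\to T$ be a projective morphism with $Y$ smooth, $D$ a reduced snc divisor on $Y$, and $\Delta$ a $\Q$-divisor supported on $D$ with coefficients in $[0,1)$. If $L$ is a line bundle such that $L-\Delta$ is $f$-ample, then
$$
R^jf_*\left(\Omega^p_Y(\log D)(-D)\tensor L\right)=0\quad\text{for}\quad p+j>\dim Y.
$$
\end{thm}

\section{Non-vanishing and dominant subvarieties}
\label{sec: dominant}

In this section we prove Theorem \ref{thm: dominant}, and describe the two situations in which it will be applied. When computing with divisor classes, we write line bundles additively.

\subsection{Vanishing near the generic point of a subvariety}

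It is essential for what follows that the next statement holds for \textit{every} sufficiently small open subset. For related versions of Steenbrink's theorem for big line bundles, see \cite{Wat26}.

\begin{prop}
\label{prop: generic vanishing}
Let $L$ be a nef line bundle on a projective variety $Y$, and let $Z\subset Y$ be an irreducible closed subvariety. There is a dense open subset $Z^\circ\subset Z$ such that, for every open subset $U\subset Z^\circ$,
$$
H^{p,q}_c(U,L)=0\quad\text{for}\quad p+q>2\dim Z-\nu(L|_Z).
$$
\end{prop}

\begin{proof}
Write $k=\dim Z$ and $\nu=\nu(L|_Z)$. If $\nu=0$, the statement follows from Lemma \ref{lem: dimension}, so we assume $\nu\ge1$.

Choose a very ample line bundle $H$ on $Z$, and $k-\nu+1$ sections of $H$ whose common zero locus has dimension $\nu-1$. Let $\mu:Z_1\to Z$ be a projective resolution on which the ideal generated by these sections becomes invertible. We obtain a morphism $f:Z_1\to\PP^{k-\nu}$ with
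$$
M:=f^*\O(1)=\mu^*H-G,
$$
where $G$ is effective and $\dim\mu(G)\le\nu-1$. The last condition gives $(\mu^*L)^\nu\cdot G=0$, and therefore
$$
(\mu^*L)^\nu\cdot M^{k-\nu}=L^\nu\cdot H^{k-\nu}\cdot Z>0.
$$
As $\mu^*L$ and $M$ are nef, their sum $N=\mu^*L+M$ is nef and big. Write $N\sim_\Q A+\Delta_1$ with $A$ ample and $\Delta_1$ effective. We take for $Z^\circ$ a dense open subset over which $\mu$ is an isomorphism, and whose preimage is disjoint from the support of $\Delta_1$.

Let $U\subset Z^\circ$ be open and nonempty. Choose a composition of blow-ups $g:Z'\to Z_1$ with smooth centers, which is an isomorphism over $\mu^{-1}(U)$, and such that the complement $D$ of the preimage of $U$ is an snc divisor. There is an effective $g$-exceptional $\Q$-divisor $\Delta_2$ for which $g^*A-\Delta_2$ is ample. The divisor $\Delta=g^*\Delta_1+\Delta_2$ is supported on $D$. For a small rational number $\epsilon>0$, the coefficients of $\epsilon\Delta$ are less than $1$, and
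$$
g^*N-\epsilon\Delta\sim_\Q(1-\epsilon)g^*N+\epsilon(g^*A-\Delta_2)
$$
is ample. Put $L'=g^*\mu^*L$ and $f'=f\circ g$. Since $g^*N-L'$ is pulled back by $f'$, the $\Q$-divisor $L'-\epsilon\Delta$ is $f'$-ample. By Theorem \ref{thm: AMPW},
$$
R^jf'_*\left(\Omega^p_{Z'}(\log D)(-D)\tensor L'\right)=0\quad\text{for}\quad p+j>k.
$$
The target of $f'$ has dimension $k-\nu$, so the Leray spectral sequence gives
$$
H^q\left(Z',\Omega^p_{Z'}(\log D)(-D)\tensor L'\right)=0\quad\text{for}\quad p+q>2k-\nu.
$$
By Lemma \ref{lem: basic}(2), this group is $H^{p,q}_c(U,L)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: dominant}}

We first stratify $Y$. Put $Y_1=Y$. Given a nonempty closed subset $Y_\alpha$, choose an irreducible component $Z_\alpha$ of it. Let $U_\alpha$ be obtained from the open set $Z_\alpha^\circ$ of Proposition \ref{prop: generic vanishing} by removing the other components of $Y_\alpha$. Then $U_\alpha$ is nonempty and open in $Y_\alpha$, and we put $Y_{\alpha+1}=Y_\alpha\smallsetminus U_\alpha$. This process ends after finitely many steps.

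Let $T\subset X$ be the union of those $\pi(Z_\alpha)$ that have dimension less than $\max\{p,q\}$. Since $H^q(X,\Omega^p_X\tensor F)\neq0$, we have $p,q\le n$, so $T$ is a proper closed subset. Put $V=\pi^{-1}(X\smallsetminus T)$.

\textbf{Claim 1.} $H^{p,q}_c(X\smallsetminus T,F)\neq0$.

Lemma \ref{lem: basic} gives an exact sequence
$$
H^{p,q}_c(X\smallsetminus T,F)\to H^q(X,\Omega^p_X\tensor F)\to H^{p,q}_c(T,F),
$$
whose last term is zero by Lemma \ref{lem: dimension}.

\textbf{Claim 2.} $H^{p+s,q}_c(V,L)\isom H^{p,q}_c(X\smallsetminus T,F)$.

Let $\mu:\widetilde X\to X$ be a projective birational morphism from a smooth variety, which is an isomorphism over $X\smallsetminus T$, and such that $D=\mu^{-1}(T)$ is an snc divisor. Let $\widetilde\pi:\widetilde Y\to\widetilde X$ be the base change of $\pi$, and let $\widetilde L$ be the pullback of $L$. Since $\pi$ is smooth, $\widetilde Y$ is smooth and $\widetilde D=\widetilde\pi^*D$ is a reduced snc divisor. The exact sequence of vector bundles
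$$
0\to\widetilde\pi^*\Omega^1_{\widetilde X}(\log D)\to\Omega^1_{\widetilde Y}(\log\widetilde D)\to\Omega^1_{\widetilde Y/\widetilde X}\to0
$$
induces a filtration of $\Omega^{p+s}_{\widetilde Y}(\log\widetilde D)(-\widetilde D)\tensor\widetilde L$ with graded pieces
$$
\widetilde\pi^*\left(\Omega^{p+s-j}_{\widetilde X}(\log D)(-D)\right)\tensor\Omega^j_{\widetilde Y/\widetilde X}\tensor\widetilde L,\qquad j\ge0.
$$
Indices $j<s$ occur only if $s>0$. In that case $p=n$, so these pieces are zero. As $\pi$ is flat, \eqref{eqn: direct image condition} is preserved by base change, so the pieces with $j>s$ have zero derived direct image. Only $j=s$ remains, and we get
$$
R\widetilde\pi_*\left(\Omega^{p+s}_{\widetilde Y}(\log\widetilde D)(-\widetilde D)\tensor\widetilde L\right)\isom\Omega^p_{\widetilde X}(\log D)(-D)\tensor\mu^*F.
$$
The claim follows by applying Lemma \ref{lem: basic}(2) to both sides.

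By the two claims, $H^{p+s,q}_c(V,L)\neq0$. Applying Lemma \ref{lem: basic}(1) successively to the open subsets $U_\alpha\cap V\subset Y_\alpha\cap V$, we find an index $\alpha$ with
$$
H^{p+s,q}_c(U_\alpha\cap V,L)\neq0.
$$
In particular $U_\alpha\cap V$ is nonempty. Thus $\pi(Z_\alpha)\not\subset T$, which forces $\dim\pi(Z_\alpha)\ge\max\{p,q\}$. Moreover, $U_\alpha\cap V$ is open in $Z_\alpha^\circ$, so Proposition \ref{prop: generic vanishing} gives $p+q+s\le2\dim Z_\alpha-\nu(L|_{Z_\alpha})$. Hence $Z=Z_\alpha$ has the required properties. \qed

\subsection{Grassmann bundles and projective bundles}

The following computations are classical; compare \cite{LP77,Som78,EL93}.

\begin{lem}
\label{lem: two models}
Let $E_1,\dots,E_k$ be nef bundles of ranks $r_t$ on $X$, let $1\le a_t\le r_t$, and put $F=\bigotimes_t\wedge^{a_t}E_t$. In each of the following cases, $L$ is nef and $\pi$-ample, and \eqref{eqn: direct image condition} holds.
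\begin{enumerate}
\item $Y$ is the fiber product of the $\G(E_t,a_t)$ over $X$, $L$ is the tensor product of the determinants of the universal quotients, and $s=0$.
\item $Y$ is the fiber product of the $\PP(E_t)$ over $X$, $L=\bigotimes_t\O_{\PP(E_t)}(a_t)$, and $s=\sum_t(a_t-1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Quotients of nef bundles are nef, and relative ampleness is clear. By the K\"unneth formula, it is enough to check \eqref{eqn: direct image condition} for $k=1$.

For (1), we need that $H^i(\Omega^j(1))=0$ on a Grassmannian unless $i=j=0$. This is a result of Le Potier \cite{LP77}, and it follows from Bott's theorem. Indeed, the irreducible summands of $\bigoplus_j\Omega^j$ are indexed by the $a$-element subsets $J\subset\{1,\dots,r\}$: after adding $(r,\dots,1)$, the highest weight has the entries $J$ in the block of the quotient bundle, and the complementary entries in the other block. Twisting by $\O(1)$ adds $1$ to the entries in $J$. This creates a repeated entry unless $J=\{r-a+1,\dots,r\}$, which corresponds to $j=0$. For $j=0$ the derived direct image is $\wedge^aE$.

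For (2), Bott's formula shows that $\Omega^j(a)$ has no cohomology on projective space when $j\ge a\ge1$. The exact sequence
$$
0\to\Omega^a_{Y/X}(a)\to\pi^*\wedge^aE\to\Omega^{a-1}_{Y/X}(a)\to0
$$
then gives $R\pi_*\Omega^{a-1}_{Y/X}(a)\isom\wedge^aE$.
\end{proof}

We note that if $L$ is nef and $\pi$-ample, and $H$ is ample on $X$, then $L+\pi^*H$ is ample: it is a convex combination of $L$ and the ample class $L+c\,\pi^*H$, $c\gg0$.

\section{Schur classes and numerical dimensions on Grassmann bundles}
\label{sec: Schur}

To make use of Theorem \ref{thm: dominant}, we need a lower bound for the numerical dimension of the Pl\"ucker line bundle on the subvarieties of $\G(E,a)$ that dominate $X$. We start with a consequence of the Fulton--Lazarsfeld inequalities. Recall Pieri's formula
\begin{equation}
\label{eqn: Pieri}
c_1^k=\sum_{|\lambda|=k}f^\lambda s_\lambda,
\end{equation}
in which all the coefficients $f^\lambda$ are positive.

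\begin{lem}
\label{lem: numerical triviality}
Let $F$ be a nef vector bundle and $H$ an ample line bundle on an irreducible projective variety $Z$.
\begin{enumerate}
\item If $s_\lambda(F)\not\equiv0$, then $s_\lambda(F)\cdot H^{\dim Z-|\lambda|}>0$.
\item We have $\nu(\det F)=\max\left\{|\lambda|\;|\;s_\lambda(F)\not\equiv0\right\}$.
\end{enumerate}
\end{lem}

\begin{proof}
By \cite{FL83} and its extension to nef bundles \cite{DPS94}, we have $s_\lambda(F)\cdot V\ge0$ for every irreducible subvariety $V$ of dimension $|\lambda|$. Any such $V$ is a component of a proper intersection of $\dim Z-|\lambda|$ members of $|mH|$, for $m\gg0$. This gives (1). Statement (2) follows from the same inequalities and \eqref{eqn: Pieri}.
\end{proof}

Fix $1\le a\le r$. To $I=\{i_1<\dots<i_a\}$ we attach the partition $\gamma(I)$ with parts $\gamma_t=r-a+t-i_t$. This is a bijection between $a$-element subsets of $\{1,\dots,r\}$ and partitions with at most $a$ parts, each at most $r-a$, and $|\gamma(I)|=d(I)$.

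Write $x=(x_1,\dots,x_r)$ and $x'=(x_1,\dots,x_a)$, and let $R\subset\Z[x]$ be the ring of polynomials that are symmetric in $x_1,\dots,x_a$ and in $x_{a+1},\dots,x_r$. An element of $R$ can be evaluated on any vector bundle of rank $r$ equipped with a quotient bundle of rank $a$, by substituting the Chern roots of the bundle for $x$ and those of the quotient for $x'$.

\begin{lem}
\label{lem: Schubert identity}
For every partition $\lambda$ with at most $r$ parts and every $a$-element subset $I$, the product $s_\lambda(x)\,s_{\gamma(I)}(x')$ lies in the ideal of $R$ generated by
$$
\left\{s_{\lambda'}(x)\;|\;|\lambda'|>|\lambda|\right\}\quad\text{and}\quad\left\{s_{\mu'}(x')\;|\;|\mu'|\ge\lambda_I+d(I)\right\}.
$$
\end{lem}

\begin{proof}
Write $\gamma=\gamma(I)$, and fix $N\ge r+|\lambda|+d(I)$. Let $V$ be the space of polynomials of degree less than $N$ in one variable, and let $V_{\ge\ell}$ be the subspace of those vanishing to order at least $\ell$ at the origin. Let $\Fl$ be the variety of flags $A\subset B\subset V$ with $\dim A=a$ and $\dim B=r$. The two projections
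$$
u:\Fl\to\Gr(r,V),\qquad v:\Fl\to\Gr(a,V)
$$
are Grassmann bundles. Evaluation on $B^\vee\to A^\vee$ identifies $R$ with the Chow ring of $\Fl$ in degrees at most $N-r$, so we may prove the statement in that Chow ring.

Put $\ell_i=\lambda_i+r-i$. The Schubert variety
$$
X_\lambda=\left\{B\;|\;\dim(B\cap V_{\ge\ell_i})\ge i\;\text{ for all }i\right\}\subset\Gr(r,V)
$$
has class $s_\lambda(x)$. Its open cell $X_\lambda^\circ$ consists of the subspaces whose orders of vanishing are exactly $\ell_1,\dots,\ell_r$, and its boundary $\partial X_\lambda$ is the union of the $X_{\lambda'}$ with $\lambda'\supsetneq\lambda$. Let
$$
\Sigma^\circ=\left\{(A,B)\;|\;B\in X^\circ_\lambda\;\text{ and }\;\dim(A\cap V_{\ge\ell_{i_t}})\ge t\;\text{ for }1\le t\le a\right\},
$$
and let $\Sigma$ be its closure in $\Fl$. We describe the class of $\Sigma$ in two ways. In both, we use the following fact \cite[Example 1.9.1 and Proposition 14.6.5]{Ful98}: the Chow group of a Grassmann bundle over a union of Schubert varieties is spanned by polynomials in the tautological Chern classes, capped with the preimages of the Schubert varieties contained in that union.

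First, reduced echelon bases trivialize the bundle $B$ over $X_\lambda^\circ$, together with its complete flag $B_i=B\cap V_{\ge\ell_i}$. This gives $u^{-1}(X^\circ_\lambda)\isom X_\lambda^\circ\times\Gr(a,\C^r)$. Here $\Sigma^\circ$ is the product of $X_\lambda^\circ$ with the Schubert variety defined by $\dim(A\cap B_{i_t})\ge t$, whose class is $s_\gamma(x')$. Consequently the class
$$
s_\gamma(x')\cap[u^{-1}(X_\lambda)]-[\Sigma]
$$
restricts to zero on $u^{-1}(X_\lambda^\circ)$, and so it comes from $u^{-1}(\partial X_\lambda)$. It follows that $s_\lambda(x)s_\gamma(x')-[\Sigma]$ lies in the ideal generated by the $s_{\lambda'}(x)$ with $\lambda'\supsetneq\lambda$.

Second, let $\mu$ be the partition with parts $\mu_t=\lambda_{i_t}+\gamma_t$, so that $|\mu|=\lambda_I+d(I)$. We have $\ell_{i_t}=\mu_t+a-t$, and hence $v(\Sigma)$ is contained in the Schubert variety $X_\mu\subset\Gr(a,V)$. Thus $[\Sigma]$ comes from $v^{-1}(X_\mu)$, and lies in the ideal generated by the $s_{\mu'}(x')$ with $\mu'\supset\mu$. Adding the two conclusions proves the lemma.
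\end{proof}

\begin{prop}
\label{prop: numerical dimension}
Let $E$ be nef, let $Q$ be the universal quotient on $\pi:\G(E,a)\to X$, and put $L=\det Q$. Let $Z\subset\G(E,a)$ be an irreducible closed subvariety of dimension $n+d$ with $\pi(Z)=X$. Then there is an $a$-element subset $I$ such that
$$
d(I)=d\quad\text{and}\quad\nu(L|_Z)\ge d+\nu_I(E).
$$
\end{prop}

\begin{proof}
For each partition $\gamma$ of $d$, write $\pi_*(s_\gamma(Q)\cap[Z])=e_\gamma[X]$. The integer $e_\gamma$ is the degree of $s_\gamma(Q)$ on a general fiber of $Z\to X$. Since $L$ is ample on that fiber, \eqref{eqn: Pieri} shows that $e_\gamma\neq0$ for some $\gamma$. On a fiber of $\pi$, the class $s_\gamma(Q)$ vanishes if $\gamma_1>r-a$. Therefore $\gamma=\gamma(I)$ for a subset $I$ with $d(I)=d$.

Choose $\lambda$ with $s_\lambda(E)\not\equiv0$ and $\lambda_I=\nu_I(E)$. Let $H$ be ample on $X$, and consider the cycle class $\eta=(\pi^*H)^{n-|\lambda|}\cap[Z]$ on $Z$, of dimension $|\lambda|+d$. By the projection formula and Lemma \ref{lem: numerical triviality}(1),
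$$
s_\lambda(\pi^*E)\,s_\gamma(Q)\cdot\eta=e_\gamma\,s_\lambda(E)\cdot H^{n-|\lambda|}\neq0.
$$
We expand the left hand side using Lemma \ref{lem: Schubert identity}. If $|\lambda'|>|\lambda|$, then $s_{\lambda'}(E)\cdot H^{n-|\lambda|}$ is a class of degree greater than $n$ on $X$, so the terms involving $s_{\lambda'}(\pi^*E)$ contribute zero. Hence there are a partition $\mu'$ with $|\mu'|\ge\lambda_I+d$ and a homogeneous $P\in R$ such that $s_{\mu'}(Q)$ has nonzero degree on the cycle class $P\cap\eta$ on $Z$. In particular, $s_{\mu'}(Q|_Z)\not\equiv0$. As $Q$ is nef, Lemma \ref{lem: numerical triviality}(2) gives $\nu(L|_Z)\ge|\mu'|\ge\nu_I(E)+d$.
\end{proof}

\section{Vanishing for the difference of two nef line bundles}
\label{sec: difference}

This section is devoted to Theorem \ref{thm: difference}. The idea of controlling curvature eigenvalues by a Monge--Amp\`ere equation in order to prove a vanishing theorem goes back to Mourougane \cite{Mou98}. We need the following generalized Monge--Amp\`ere equation.

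\begin{thm}[Datar--Pingali \cite{DP21}]
\label{thm: DP}
Let $Y$ be a smooth connected projective variety of dimension $N$, let $\alpha_0$ and $\beta$ be K\"ahler forms on $Y$, and let $1\le k\le N-1$. Suppose that
\begin{equation}
\label{eqn: DP condition}
\int_V\alpha_0^p>\binom pk\int_V\alpha_0^{p-k}\wedge\beta^k
\end{equation}
for every irreducible subvariety $V\subset Y$ of dimension $p\ge k$, including $V=Y$. Then there are a K\"ahler form $\alpha$ cohomologous to $\alpha_0$ and a constant $f>0$ such that
$$
\alpha^N=\binom Nk\alpha^{N-k}\wedge\beta^k+f\beta^N.
$$
\end{thm}

This is the numerical criterion of \cite{DP21} for the equation $\alpha^N=\sum_{j=1}^{N-1}c_j\,\alpha^j\wedge\beta^{N-j}+f\beta^N$, in the case where the only nonzero coefficient is $c_{N-k}=\binom Nk$. The constant $f$ is determined by integration, and is positive by \eqref{eqn: DP condition} for $V=Y$. For proper subvarieties, their condition reduces to \eqref{eqn: DP condition} because $\binom Nk\binom{N-k}{N-p}=\binom Np\binom pk$.

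\begin{prop}
\label{prop: ample minus nef}
Let $Y$ be a smooth connected projective variety of dimension $N$, and let $M$ be a line bundle with
$$
M\equiv A-B+\Delta.
$$
Here $A$ is an ample $\Q$-divisor, $B$ is a nef $\Q$-divisor, and $\Delta$ is a $\Q$-divisor with snc support and coefficients in $[0,1)$. Then $H^i(Y,M^{-1})=0$ for $i<N-\nu(B)$.
\end{prop}

\begin{proof}
By Kawamata's covering lemma \cite[Theorem 1-1-1]{KMM87}, there is a finite Galois cover $\tau:Y'\to Y$, with $Y'$ smooth, such that $\tau^*\Delta$ is integral. The invariant part of $\tau_*\O_{Y'}(\tau^*\Delta)$ is $\O_Y(\lfloor\Delta\rfloor)=\O_Y$. Hence $H^i(Y,M^{-1})$ is a direct summand of $H^i(Y',M'^{-1})$, where
$$
M'=\tau^*M-\tau^*\Delta\equiv\tau^*A-\tau^*B.
$$
As $\tau^*A$ is ample and $\nu(\tau^*B)=\nu(B)$, we may assume that $\Delta=0$.

Put $k=\nu(B)+1$. By Serre duality, we must show that $H^q(Y,\omega_Y\tensor M)=0$ for $q\ge k$. There is nothing to prove if $k>N$. If $k=N$, the assertion is that $M^{-1}$ has no nonzero section. Such a section would make $B$ numerically equivalent to the sum of $A$ and an effective divisor, whereas $B$ is not big. So we assume $k\le N-1$.

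Choose $c>0$ such that $cA-B$ is nef. Let $V$ be an irreducible subvariety of dimension $p\ge k$. We have $B^k\cdot A^{p-k}\cdot V=0$, and $B^j\cdot A^{p-j}\cdot V\le c^jA^p\cdot V$ for all $j$. For $0<\epsilon\le1$, this gives
$$
(B+\epsilon A)^k\cdot A^{p-k}\cdot V=\sum_{j=0}^{k-1}\binom kj\epsilon^{k-j}\,B^j\cdot A^{p-j}\cdot V\le\epsilon(1+c)^k\,A^p\cdot V.
$$
Fix a rational $\epsilon>0$ with $2^N\epsilon(1+c)^k<1$, and choose K\"ahler forms $\alpha_0\in c_1(A)$ and $\beta\in c_1(B+\epsilon A)$. Then \eqref{eqn: DP condition} holds for all $V$, and Theorem \ref{thm: DP} provides a K\"ahler form $\alpha\in c_1(A)$ with
$$
\binom Nk\alpha^{N-k}\wedge\beta^k\le\alpha^N.
$$

Let $0<a_1\le\dots\le a_N$ be the eigenvalues of $\alpha$ with respect to $\beta$ at a point of $Y$. The last inequality says that the $k$-th elementary symmetric function of $a_1^{-1},\dots,a_N^{-1}$ is at most $1$. In particular $a_1\cdots a_k\ge1$. By the inequality of arithmetic and geometric means, $a_1+\dots+a_k\ge k$. Since the $a_j$ are increasing, it follows that $a_1+\dots+a_q\ge q$ for all $q\ge k$.

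The form $\theta=(1+\epsilon)\alpha-\beta$ represents $c_1(M)$, so by the $\partial\bar\partial$-lemma it is the Chern form of a Hermitian metric on $M$. Its eigenvalues with respect to the K\"ahler metric $\beta$ are $(1+\epsilon)a_j-1$. For $q\ge k$, the sum of the $q$ smallest of them is at least $\epsilon q>0$ at every point. The Bochner--Kodaira--Nakano inequality \cite[Chapter VII]{Dem} then shows that every harmonic $(N,q)$-form with values in $M$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: difference}]
Let $N=\dim Y$. We argue by induction on $N-\nu(A+B)$.

Suppose first that $A+B$ is big. By Kodaira's lemma and resolution of singularities, there is a birational morphism $g:Y'\to Y$ from a smooth projective variety such that $g^*(A+B)\sim_\Q A_1+\Delta_1$, where $A_1$ is ample and $\Delta_1$ is effective with snc support. For a small rational $\delta>0$, the decomposition
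$$
g^*(A-B)\equiv\big((1-\delta)g^*A+\delta A_1\big)-(1+\delta)g^*B+\delta\Delta_1
$$
is of the type required in Proposition \ref{prop: ample minus nef}. Since $Rg_*\O_{Y'}\isom\O_Y$, we get $H^i(Y,B\tensor A^{-1})=0$ for $i<N-\nu(B)$.

Now suppose that $\nu(A+B)<N$. The statement is empty if $\nu(A+B)=0$, so we may assume $N\ge2$. Choose a smooth very ample divisor $H\subset Y$ such that $H+A-B$ is ample. By Kodaira vanishing, the restriction map
$$
H^i(Y,B\tensor A^{-1})\to H^i\left(H,(B\tensor A^{-1})|_H\right)
$$
is injective for $i<N$. The numerical dimensions of $B$ and $A+B$ are less than $N$, so they do not change under restriction to $H$. The induction hypothesis for $H$ finishes the argument.
\end{proof}

\section{Results on nef vector bundles}
\label{sec: vector bundles}

\subsection{Proofs of the theorems on Schur classes}

We prove Theorems \ref{thm: first bound} and \ref{thm: second bound}, and combine them to obtain Theorem \ref{thm: main}.

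\subsubsection{Proof of Theorem \ref{thm: first bound}}

Put $F=(\wedge^aE)^{\tensor k}$, and suppose that $H^i(X,F^\vee)\neq0$. By Serre duality, $H^{n-i}(X,\omega_X\tensor F)\neq0$. Let $Y$ be the fiber product of $k$ copies of $\G(E,a)$ over $X$. Let $L_t$ be the pullback of $\det Q$ from the $t$-th factor, and put $L=L_1+\dots+L_k$. By Lemma \ref{lem: two models}(1) and Theorem \ref{thm: dominant} with $p=n$, there is an irreducible closed subvariety $Z\subset Y$ dominating $X$, of dimension $n+d$ say, such that
\begin{equation}
\label{eqn: obstruction}
i\ge\nu(L|_Z)-2d.
\end{equation}

Let $Z_t$ be the image of $Z$ in the $t$-th factor, and write $\dim Z_t=n+d_t$. We may assume that $d_1$ is the largest of the $d_t$. Comparing general fibers over $X$, we get $d\le kd_1$. Put $\nu_1=\nu(\det Q|_{Z_1})$. By Proposition \ref{prop: numerical dimension}, there is an $a$-element subset $I$ with $d(I)=d_1$ and $\nu_1\ge d_1+\nu_I(E)$.

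Let $H_1$ be the pullback to $Z$ of an ample line bundle on $Z_1$. Since $L_1$ and $L-L_1$ are nef,
$$
L^{d-d_1+\nu_1}\cdot H_1^{n+d_1-\nu_1}\cdot Z\;\ge\;L^{d-d_1}\cdot L_1^{\nu_1}\cdot H_1^{n+d_1-\nu_1}\cdot Z.
$$
The right hand side is positive by the projection formula, because $L$ is ample on the fibers of $Z\to Z_1$, and a general such fiber has dimension $d-d_1$. Therefore
$$
\nu(L|_Z)\ge d-d_1+\nu_1\ge d+\nu_I(E).
$$
Substituting into \eqref{eqn: obstruction}, we find $i\ge\nu_I(E)-d\ge\nu_I(E)-k\,d(I)$. \qed

\subsubsection{Proof of Theorem \ref{thm: second bound}}

Put $b=r-a$, $e=\nu_{\{1,\dots,r\}}(E)$ and $e'=\nu_{\{1,\dots,b\}}(E)$. By Lemma \ref{lem: numerical triviality}(2), $e=\nu(\det E)$. If $b=0$, then $e'=0$, and the statement is Kawamata--Viehweg vanishing for $\det E$. So we assume $b\ge1$.

On $\pi:Y=\G(E,b)\to X$, which has relative dimension $ab$, consider the nef line bundles $A=\pi^*\det E$ and $B=\det Q$. We have
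$$
R\pi_*(B\tensor A^{-1})\isom\wedge^bE\tensor(\det E)^{-1}\isom\wedge^aE^\vee.
$$
By Theorem \ref{thm: difference}, it is enough to show that $\nu(A+B)\ge ab+e$ and $\nu(B)\le ab+e'$. Let $H$ be ample on $X$. The first inequality holds because
$$
(A+B)^{ab+e}\cdot(\pi^*H)^{n-e}\ge B^{ab}\cdot A^e\cdot(\pi^*H)^{n-e}>0.
$$

For the second, we use the Gysin formula of \cite{JLP82}: for a partition $\mu$ with at most $b$ parts, $\pi_*s_\mu(Q)=s_{(\mu_1-a,\dots,\mu_b-a)}(E)$ if $\mu_b\ge a$, and $\pi_*s_\mu(Q)=0$ otherwise. Together with \eqref{eqn: Pieri}, it shows that $\pi_*(B^l)$ is a linear combination of classes $s_\lambda(E)$, where $\lambda$ has at most $b$ parts and $|\lambda|=l-ab$. If $l>ab+e'$, all of these classes are numerically zero, by the definition of $e'$. Expanding, we obtain
$$
B^l\cdot(B+\pi^*H)^{\dim Y-l}=0\quad\text{for}\quad ab+e'<l\le\dim Y.
$$
Since $B+\pi^*H$ is ample, this means that $\nu(B)\le ab+e'$. \qed

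\subsubsection{Proof of Theorem \ref{thm: main}}

Suppose that the parts of $\lambda$ are distinct, and let $I=\{i_1<\dots<i_a\}$. For each $t$ we have $i_t\le r-a+t$, and so
$$
\lambda_{i_t}\ge\lambda_{r-a+t}+(r-a+t-i_t).
$$
Summing over $t$ gives
$$
\nu_I(E)-d(I)\ge\lambda_I-d(I)\ge\lambda_{r-a+1}+\dots+\lambda_r,
$$
and Theorem \ref{thm: first bound} with $k=1$ applies. The same computation works for $(\wedge^aE^\vee)^{\tensor k}$ when consecutive parts differ by at least $k$.

It remains to treat $r=2$ and $\lambda=(m,m)$. In this case $\nu_{\{1\}}(E)\ge m$, $\nu_{\{2\}}(E)\ge m$ and $\nu_{\{1,2\}}(E)\ge2m$. For $a=2$, the claim follows from Theorem \ref{thm: first bound}, since $d(\{1,2\})=0$. Let $a=1$. If $\nu_{\{1\}}(E)\ge m+1$, then Theorem \ref{thm: first bound} gives vanishing for
$$
i<\min\left\{\nu_{\{1\}}(E)-1,\;\nu_{\{2\}}(E)\right\},
$$
and this minimum is at least $m$. Otherwise $\nu_{\{1\}}(E)=m$, and Theorem \ref{thm: second bound} gives vanishing for $i<2m-m=m$. \qed

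\subsection{Nef and big bundles, and zero loci}

\subsubsection{Proof of Theorem \ref{thm: nef and big}}

Let $Y$, $L$ and $s$ be as in Lemma \ref{lem: two models}(2), and let $L_1$ be the pullback of $\O_{\PP(E_1)}(1)$ to $Y$. Suppose that $\Sym^mE_1\tensor H^{-1}$ is generated by global sections outside $S$.

We claim that $L|_Z$ is big for every irreducible closed subvariety $Z\subset Y$ with $\pi(Z)\not\subset S$. Indeed, $mL_1-\pi^*H$ is generated by global sections outside $\pi^{-1}(S)$, so it has a section that is not identically zero on $Z$. On $Z$, the identity
$$
(m+1)L=(L+\pi^*H)+m(L-L_1)+(mL_1-\pi^*H)
$$
therefore expresses $(m+1)L$ as the sum of an ample, a nef, and an effective class. This proves the claim. For such $Z$ we thus have
\begin{equation}
\label{eqn: big on Z}
2\dim Z-\nu(L|_Z)=\dim Z\le n+\sum_t(r_t-1).
\end{equation}

If the group in (1) is nonzero, then Theorem \ref{thm: dominant} gives a subvariety $Z$ with $\pi(Z)=X$ and
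$$
n+q+\sum_t(a_t-1)\le2\dim Z-\nu(L|_Z).
$$
By \eqref{eqn: big on Z}, it follows that $q\le\sum_t(r_t-a_t)$.

For (2), take $k=1$ and $a_1=1$, so that $s=0$. Suppose that $H^q(X,\Omega^p_X\tensor E)\neq0$ and $\max\{p,q\}>\dim S$. The subvariety $Z$ given by Theorem \ref{thm: dominant} then has $\pi(Z)\not\subset S$, and \eqref{eqn: big on Z} yields $p+q\le n+r-1$. \qed

\subsubsection{Proof of Corollary \ref{cor: zero loci}}

We may assume $m\ge1$. In both cases we have
$$
H^i(X,\wedge^aE^\vee)=0\quad\text{for}\quad i<m+a-1\;\text{ and }\;1\le a\le r.
$$
In the setting of Theorem \ref{thm: main}, this holds because $\lambda_{r-a+1}+\dots+\lambda_r\ge am\ge m+a-1$. If $E$ is big, it is the Serre dual of Theorem \ref{thm: nef and big}(1). Since $W$ has codimension $r$, the Koszul complex
$$
0\to\wedge^rE^\vee\to\dots\to\wedge^2E^\vee\to E^\vee\to\mathcal I_W\to0
$$
is exact. Breaking it into short exact sequences gives $H^i(X,\mathcal I_W)=0$ for $i\le m-1$, which is the assertion. \qed

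\subsection{Examples}

We close by showing that the ranges and hypotheses above are needed.

\begin{ex}
\label{ex: optimal}
Given any partition $\lambda$, let
$$
X=\PP^{\lambda_1}\times\dots\times\PP^{\lambda_r},\qquad E=\bigoplus_{j=1}^r\mathrm{pr}_j^*\O(\lambda_j+1).
$$
The monomial $x_1^{\lambda_1}\cdots x_r^{\lambda_r}$ has coefficient $1$ in $s_\lambda$, and all other monomials of the same degree vanish on $X$. Hence $s_\lambda(E)$ has degree $\prod_j(\lambda_j+1)^{\lambda_j}>0$. On the other hand, $\wedge^aE^\vee$ has the direct summand $\bigotimes_{j>r-a}\mathrm{pr}_j^*\O(-\lambda_j-1)$, whose cohomology in degree $\lambda_{r-a+1}+\dots+\lambda_r$ is nonzero. So the range in Theorem \ref{thm: main} is optimal, even among globally generated bundles.
\end{ex}

\begin{ex}
\label{ex: blow-up}
Let $X$ be the blow-up of a smooth projective variety of dimension $n\ge2$ at a point, with exceptional divisor $\Theta$, and let $E$ be the pullback of an ample bundle. Then $E$ is nef, and big outside $\Theta$. Put $L=\O_{\PP(E)}(1)$. The subvariety $Z=\PP(E|_\Theta)\isom\PP^{n-1}\times\PP^{r-1}$ has $\nu(L|_Z)=r-1$, so that
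$$
2\dim Z-\nu(L|_Z)=2n+r-3.
$$
For $r\ge3$, this number is at least $2n$, and $\dim Z>n$. A criterion that has to take $Z$ into account therefore gives no vanishing for any of the groups $H^q(X,\Omega^p_X\tensor E)$. Theorem \ref{thm: dominant} discards $Z$ as soon as $p=n$ or $q=n$.

When $X$ is the blow-up of $\PP^3$ and $E$ is the pullback of $\O(1)$, we have $H^2(X,\Omega^2_X\tensor E)\neq0$. This is Ramanujam's example; see \cite[Example 4.3.4]{Laz04}. It shows that the strict inequality $\max\{p,q\}>\dim S$ in Theorem \ref{thm: nef and big}(2) cannot be weakened.
\end{ex}

\end{document}
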